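# The Proof Complexity of Diagrammatic Calculi: from Boolean Satisfiability to the ZX-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise, up to a polynomial, the length of derivations in finite complete calculi of string diagrams, including the calculus SATA for Boolean satisfiability and the ZW-, ZH- and Clifford+T ZX-calculi. A derivation amounts to a matching between the paths of two diagrams, verified in Extended Frege. We give two applications. First, as refutation systems, calculi without subtraction are equivalent to Extended Frege, and calculi with subtraction to implicit Nullstellensatz. Second, we separate the calculi: superpolynomially if PPAD is hard, and exponentially and unconditionally in the presence of one uninterpreted box.

**Keywords:** String diagrams, Proof complexity, Satisfiability, ZX-calculus, Extended Frege, Nullstellensatz

## 1 Introduction

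In 1979, Cook and Reckhow [10] proposed to compare complete proof systems by the length of their proofs. Their programme has since explained much of what SAT-solvers can and cannot do. It has hardly touched calculi of string diagrams, although many of these are complete for problems at least as hard as satisfiability.

This paper determines which equations have short derivations in a large class of such calculi.

Our starting point is the calculus SATA of Gu, Piedeleu and Zanasi [15], which axiomatises monotone relations between tuples of Booleans. They encode CNF formulas as diagrams, interpret resolution by rewriting, and suggest that the axioms could guide new SAT-solving methods. How much could such methods achieve? Completeness does not say, because it is proved through normal forms of exponential size. The same question arises when relations are replaced by matrices over a semiring, as in the ZX&- [9], ZW- [16], ZH- [3] and Clifford+T ZX-calculi [19].

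In all these calculi a diagram denotes a sum over exponentially many *paths*. Our main result, Theorem 3.3, states that an equation has a short derivation exactly when small circuits match the paths of its two sides, and Extended Frege (EF) has a short proof that they do. For relations, a matching is a map in each direction. For matrices over $\mathbb N$, it is a bijection. Over a ring, it is a bijection after adding paths that visibly cancel.

From this we classify the calculi as systems for refuting CNF formulas (Theorem 4.1). The choice of generators and axioms is irrelevant. All that matters is whether the semiring has subtraction and, if so, which primes are invertible.

| Semiring | Calculus | Polynomially equivalent to |
|---|---|---|
| $\mathbb B$, $\mathbb N$, any non-ring | SATA, ZX& | EF |
| $\mathbb Z$ | ZW | implicit Nullstellensatz over $\mathbb Z$; EF-provable reductions to End-of-Line (PPAD) |
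| $\mathbb Z[\frac12]$, $\mathbb Z[\frac12,e^{i\pi/4}]$ | ZH, Clifford+T ZX | implicit Nullstellensatz over $\mathbb Z[\frac12]$ |
| $\mathbb F_2$ | any | implicit Nullstellensatz over $\mathbb F_2$; EF-provable reductions to Lonely (PPA) |

Implicit proofs, due to Krajíček [20], are exponentially long proofs described by circuits. Implicit resolution was recently identified with the quantified calculus $G_1$ [11, 25]. Fleming, Grosser, Pitassi and Robere [11] ask whether a natural system characterises implicit Nullstellensatz. For the direct encoding of Definition 4.6, the table answers their question with calculi that were designed for quantum computing.

We then show that the differences are real. Unless $\mathrm{PPAD}\subseteq\mathrm{FP/poly}$, subtraction gives a superpolynomial speed-up on equations that contain no negative numbers (Theorem 5.1). With one uninterpreted box, every distinction made by the classification becomes an unconditional exponential separation (Theorem 5.2).

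Several earlier ideas are used. Pitassi and Urquhart [24] proved that a graph calculus, that of Hajós, is equivalent to EF. Jain and Jin [18] and Krajíček [22] turn EF proofs into local rewritings of circuits, and our Lemma 6.1 is a version of their idea. Path sums are a standard tool in quantum verification [1]. Cancelling signed sets goes back to Garsia and Milne [12]; see [17] for its complexity. The links between Nullstellensatz, PPAD and PPA are known for decision trees [4, 13, 14]. To our knowledge, derivation length had not been characterised for any calculus in the table.

**Synopsis.** Section 2 introduces paths and certificates. Section 3 defines the calculi and states the main theorem. We apply it to satisfiability in Section 4 and to lower bounds in Section 5. Its proof is in Section 6.

## 2 Networks, Paths and Certificates

Semirings are commutative, finitely generated and have $0\neq1$. The Boolean semiring is $\mathbb B$. We write $[E]$ for $1$ if $E$ holds and $0$ otherwise.

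Semirings and calculi are fixed, and constants may depend on them. An object is *short* if it is computable in polynomial time from the data at hand. When we say that one proof *yields* another, the latter is short.

An EF proof about circuits introduces their gates by the extension rule. We use freely that EF has short proofs of the basic laws of binary arithmetic, of sums of polynomially many numbers, and of counting and sorting bits [21].

**Definition 2.1.** A *factor* over a semiring $S$ is a function $\{0,1\}^k\to S$. A *network* with free variables $x$ is an expression
$$N(x)=\sum_y\prod_i\varphi_i(z_i),$$
where $y$ is a list of Boolean variables, the $\varphi_i$ are factors, and the $z_i$ are tuples of variables from $x,y$.

A *local move* replaces a subexpression $\sum_u\prod_{i\in I}\varphi_i(z_i)$, whose variables $u$ occur in no other factor, by an expression with the same value for all values of the remaining variables. A *local derivation* $N\leadsto_S N'$ is a sequence of local moves.

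Factors, and moves up to renaming, always come from a finite set that does not depend on the instance. Each of our constructions turns one such finite set into another. Local derivations can be reversed, carried out inside a larger network, and transported along semiring homomorphisms. Over $\mathbb B$, a *weak derivation* is a pair of chains, from $N$ to $N'$ and back, of moves that may increase the value.

For the rest of this section, $S$ is $\mathbb B$, $\mathbb N$, or a ring with a fixed presentation $\mathbb Z[t_1,\dots,t_r]/(q_1,\dots,q_s)$. Over a ring, a *term* is a formal signed monomial in the $t_i$. Over $\mathbb B$ and $\mathbb N$, the only term is $1$.

**Definition 2.2.** A *family* $X$ is a circuit which, given parameters $x$ and an index $y$, decides whether $y\in X_x$ and outputs a term. Its value at $x$ is the sum in $S$ of the terms of all $y\in X_x$.

A term is written as a sign bit and exponents in unary. Terms are multiplied by adding the sign bits modulo 2 and sorting the concatenated exponent bits. Families have disjoint unions $\sqcup$, products $\times$ and, over a ring, negatives. A finite multiset of terms is a constant family. We write $\underline m$ for $m$ copies of $1$, and $0$ for the empty family.

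Every family is also a network. We sum over the index and the gates, and take the following factors:

- a constraint $[v=g(z)]$ for each gate;
- the factor $[y\in X_x]$, applied to the membership bit;
- a *weight* $(-1)^v$ or $t_i^{\,v}$ on each output bit $v$ of the term.

Conversely, fix for each factor $\varphi$ and argument $z$ a multiset of terms with sum $\varphi(z)$, using the obvious one for the factors just listed. A *path* of a network is an assignment to its bound variables, together with a choice of one term from each factor. The term of the path is the product of these choices. The paths form a family $\mathrm{paths}(N)$ with the same value as $N$.

A *certified map* $X\to Y$ is a circuit $f$ with an EF proof that $y\in X_x$ implies $f(x,y)\in Y_x$. A *certified bijection* $X\cong Y$ is a pair of certified maps, with EF proofs that they are mutually inverse and preserve terms. Certified bijections are closed under unions, products and composition of polynomially many, at polynomial cost. The associative, commutative and distributive laws are certified, as is the splitting of a family by a circuit predicate. Also $\mathrm{paths}(X)\cong X$, since the index determines the gates.

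Over a ring, let $P_0=\{1,-1\}$, and let $P_j$ be the multiset of signed monomials of $q_j$. A *null family* is a disjoint union of families of the form $P_j\times H$. Its value is zero.

**Definition 2.3.** A *certificate* for $X=Y$ consists of:

- over $\mathbb B$, certified maps $X\to Y$ and $Y\to X$;
- over $\mathbb N$, a certified bijection $X\cong Y$;
- over a ring, null families $Z,Z'$ and a certified bijection $X\sqcup Z\cong Y\sqcup Z'$.

For example, for $\mathbb Z[\frac12,e^{i\pi/4}]$ we may take $P_1=\{t_1,t_1,-1\}$ and $P_2=\{t_2^4,1\}$.

## 3 The Diagrammatic Calculi

We allow the identity wire to denote an idempotent, because in SATA it denotes the order $\le$. Rows of matrices are indexed by inputs.

**Definition 3.1.** A *calculus* over $S$ consists of:

- a finite set $Q$ of wire values and an idempotent $Q\times Q$ matrix $e$;
- finitely many generators $g:a\to b$, each denoting a $Q^a\times Q^b$ matrix unchanged by multiplication by $e^{\otimes a}$ and $e^{\otimes b}$;
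- finitely many true equations between diagrams, its axioms.

It is *fully complete* if the following hold.

1. Every true equation is derivable.
2. Every matrix unchanged by multiplication by tensor powers of $e$ is denoted by a diagram.
3. Wires can carry a bit: there are $\kappa$ and matrices $\iota:2\to Q^\kappa$ and $\pi:Q^\kappa\to2$ with $\iota\,e^{\otimes\kappa}\pi=I_2$.

Diagrams are written as graphs, so the laws of symmetric monoidal categories cost nothing. A *derivation* is a sequence of diagrams, each obtained from the previous one by applying an axiom in context. Its size is the total size of these diagrams. Over $\mathbb B$ the axioms may be inclusions, and a derivation of $c=d$ is then a pair of chains $c\le\dots\le d$ and $d\le\dots\le c$.

**Example 3.2.** SATA is fully complete over $\mathbb B$ [15]. Condition 3 holds with $\kappa=2$, using the antichain $\{10,01\}$. When $e$ is the identity and $|Q|\ge2$, condition 3 is automatic. Thus the following calculi are fully complete:

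- ZX& over $\mathbb N$ [9];
- ZW over $\mathbb Z$ [16];
- phase-free ZH over $\mathbb Z[\frac12]$ [3];
- Clifford+T ZX over $\mathbb Z[\frac12,e^{i\pi/4}]$ [19].

As usual, spiders of large arity abbreviate trees of small ones, and their rule schemes have short derivations from finitely many instances.

Code the elements of $Q$ by $l$ bits, and write $\hat g,\hat e$ for the matrices extended by zero. The *network* $N(c)$ of a diagram $c$ has a block of $l$ variables at each end of each wire, a factor $\hat e$ for each wire, and a factor $\hat g$ for each generator. The blocks on the boundary are free. We put $\mathrm{paths}(c)=\mathrm{paths}(N(c))$.

**Theorem 3.3 (Derivations and certificates).** *Fix a fully complete calculus over $\mathbb B$, $\mathbb N$ or a ring. Derivations of $c=d$ and certificates for $\mathrm{paths}(c)=\mathrm{paths}(d)$ can be computed from each other in polynomial time.*

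The theorem is the combination of the next two statements, which are proved in Section 6.

**Lemma 3.4.** *Fix a fully complete calculus over any semiring.*

- (a) *A derivation of $c=d$ yields $N(c)\leadsto N(d)$.*
- (b) *A local derivation $N(c)\leadsto N(d)$ yields a derivation of $c=d$.*
- (c) *Every network $N$ has a short diagram $\mathrm{diag}(N)$, such that derivations of $\mathrm{diag}(N)=\mathrm{diag}(N')$ and local derivations $N\leadsto N'$ yield each other.*

*If the axioms include inclusions, the local derivations obtained in (a) and (c) are weak.*

**Proposition 3.5.** *Let $S$ be $\mathbb B$, $\mathbb N$ or a ring.*

- (a) *A local or weak derivation $N\leadsto N'$ yields a certificate for $\mathrm{paths}(N)=\mathrm{paths}(N')$.*
- (b) *A certificate for $X=Y$ yields $X\leadsto Y$.*
- (c) *There are short local derivations $N\leadsto\mathrm{paths}(N)$, and from a product of networks of families to the network of the product family.*

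In particular, weak derivations yield local ones, so we need not distinguish them.

**Remark 3.6.** Every true equation has a certificate, of exponential size, obtained by tabulation. Hence the Frobenius laws and the finitely many moves used in Section 6 form a fully complete calculus over each of these semirings.

## 4 Calculi as proof systems for satisfiability

View a CNF formula $F$ as the family that has one element, with term $1$, if $F(x)=1$, and is empty otherwise. A *refutation* of $F$ in a fully complete calculus is a derivation of $\mathrm{diag}(F)=\mathrm{diag}(0)$. By Lemma 3.4, we may work with $F\leadsto_S0$ instead.

For a ring $R$, let $\chi(R)$ be the set of primes that are not invertible in $R$. We need two standard consequences of the Nullstellensatz for finitely generated rings.

- If $p\in\chi(R)$, then $R$ maps onto a finite field of characteristic $p$.
- If $R$ has characteristic zero, then it maps to $\mathcal O_K[1/D]$ for some number field $K$ and integer $D\ge1$. In particular, $\chi(R)$ contains all but finitely many primes.

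In characteristic zero put $A(R)=\mathbb Z[1/m]$, where $m$ is the product of the invertible primes. In characteristic $m>0$ put $A(R)=\mathbb Z/m$. In both cases $\chi(A(R))=\chi(R)$.

**Theorem 4.1.** *Consider the refutations of a fully complete calculus over $S$.*

- (i) *If $S$ is not a ring, they are polynomially equivalent to EF.*
- (ii) *If $S$ is a ring, they are polynomially equivalent to implicit Nullstellensatz over $A(S)$.*

Part (i) is proved next. Part (ii) follows from Propositions 4.5 and 4.7.

### 4.1 Calculi without subtraction

We first recall why a semiring $S$ that is not a ring has a homomorphism to $\mathbb B$ (see e.g. [8]). Call an ideal $I$ *strong* if $a+b\in I$ implies $a,b\in I$. The elements with an additive inverse form a proper strong ideal, so there is a maximal proper strong ideal $I$. For $a\notin I$, the ideal $\{b:ab\in I\}$ is proper, strong and contains $I$, so it equals $I$. Thus $I$ is prime, and $a\mapsto[a\notin I]$ is a homomorphism.

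*Proof of Theorem 4.1(i).* An EF refutation of $F$ gives a certified bijection $F\cong0$. This yields $F\leadsto_{\mathbb N}0$, which we transport to $S$. Conversely, transport $F\leadsto_S0$ to $\mathbb B$. The resulting certificate contains a certified map $F\to0$, which is an EF proof of $\neg F$. ∎

The conclusion also holds for the closed SATA diagram $\mathrm{SAT}(F)$ of [15]. By Theorem 3.3, rewriting it to the contradictory scalar amounts to proving in EF that it has no path. A satisfying assignment determines a path. Conversely, by monotonicity, the values of a path at the roots of the copy trees satisfy $F$. EF verifies both facts clause by clause.

For arbitrary equations we obtain the following analogue of a theorem on quantified Frege systems [6].

**Corollary 4.2.** *Every true equation of SATA has a polynomial-size derivation if and only if EF is polynomially bounded and $\mathrm{NP}\subseteq\mathrm{P/poly}$.*

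*Proof.* If $\mathrm{NP}\subseteq\mathrm{P/poly}$, small circuits find a path whenever one exists. If EF is also polynomially bounded, it certifies the resulting maps, and Theorem 3.3 applies.

Conversely, suppose SATA is polynomially bounded. By Theorem 4.1, so is EF. Let $X_x$ consist of the satisfying assignments and the polynomially bounded EF refutations of the formula coded by $x$. Then $X=\underline1$ is true over $\mathbb B$. A certified map $\underline1\to X$ of polynomial size decides satisfiability. ∎

### 4.2 Only the primes matter

The first lemma is in the spirit of catalytic embeddings [2].

**Lemma 4.3.** *Let $A'$ be an $A$-algebra with a finite basis containing $1$. Then $F\leadsto_{A'}0$ yields $F\leadsto_A0$.*

*Proof.* Order the factors of a network over $A'$, and thread through them a register whose states are the basis elements. A factor $\varphi(z)$ acts on the register by the matrix of multiplication by $\varphi(z)$. The register starts in state $1$, and at the end we take the coefficient of $1$. This is a network over $A$.

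Since $A'$ is commutative, exchanging adjacent factors on the thread is a local move. So any move over $A'$ is simulated by bringing its factors together and making one more move. In the networks $F$ and $0$ all the matrices are scalar, so the register can be removed. ∎

Below, $m^k\cdot F$ is the network $F$ multiplied by $k$ scalar factors $m$. Note that a scalar factor $0$ lets us delete all other factors and bound variables, one at a time.

**Lemma 4.4.**

- (a) *$F\leadsto_{\mathbb Z[1/m]}0$ yields $m^k\cdot F\leadsto_{\mathbb Z}0$ for some $k$.*
- (b) *$F\leadsto_{\mathbb Z/m}0$ yields $F\leadsto_{\mathbb Z}m\cdot G$ for some family $G$.*

*Proof.* (a) Choose a constant $a$ such that $m^a\varphi$ is integral for every factor $\varphi$ in use. Replace each $\varphi$ by $m^a\varphi$, and pad all networks with scalars $m^a$ until they have the same number of factors. A move changes the number of factors by a constant, so it becomes a local move over $\mathbb Z$. In the first and last networks, split off the scalars again.

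(b) The certificate has the form $F\sqcup Z\sqcup\underline m\times H\cong Z'\sqcup\underline m\times H'$, with $Z,Z'$ null over $\mathbb Z$. Adding $\underline m\times(-H)$ to both sides gives a certificate over $\mathbb Z$ for $F=\underline m\times(H'\sqcup-H)$. ∎

**Proposition 4.5.** *If $R,R'$ are rings with $\chi(R')\subseteq\chi(R)$, then $F\leadsto_R0$ yields $F\leadsto_{R'}0$.*

*Proof.* For each fixed $p\in\chi(R)$, map $R$ to a finite field, descend to $\mathbb F_p$ by Lemma 4.3, and apply Lemma 4.4(b). This gives $F\leadsto_{\mathbb Z}p\cdot G_p$.

Next we find a constant $D\ge 1$ and a short derivation $D^k\cdot F\leadsto_{R'}0$. If $R'$ has positive characteristic, let $D$ be that characteristic and $k=1$. Otherwise $\chi(R')$ is infinite, so $R$ has characteristic zero. Map $R$ to $\mathcal O_K[1/D]$, descend to $\mathbb Z[1/D]$, apply Lemma 4.4(a), and map $\mathbb Z$ to $R'$.

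Write $D=u\,p_1\cdots p_j$, where $u$ is a unit of $R'$ and the $p_i$ lie in $\chi(R')$. Since $F\cong F^{kj+1}$, we can rewrite $F$ to a product of $kj+1$ copies of itself. For each $i$, rewrite $k$ of the copies to $p_i\cdot G_{p_i}$. Inserting $u^ku^{-k}$ gives $D^k\cdot F$ times another network, which rewrites to $0$. ∎

### 4.3 Implicit Nullstellensatz

Let $F$ have variables $x_1,\dots,x_n$, with $n\ge2$. Its *polynomial axioms*, in the literals $x_i,\bar x_i$, are:

- for each clause, the product of the complements of its literals;
- the polynomials $x_i+\bar x_i-1$;
- the polynomials $\ell^2-\ell$, for each literal $\ell$.

A Nullstellensatz refutation is an identity $\sum_fg_f\,f=1$, where $f$ ranges over the axioms. We fix its implicit version as follows.

**Definition 4.6.** Let $A$ be $\mathbb Z[1/m]$ or $\mathbb Z/m$. An *implicit Nullstellensatz refutation* over $A$ consists of a circuit and an EF proof. Given an axiom $f$ and a monomial, the circuit outputs the integer coefficient of that monomial in $g_f$. Exponents and coefficients are in binary. The proof shows that every monomial has the same coefficient on both sides of
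$$\sum_f g_f\,f=M.$$
Over $\mathbb Z[1/m]$, we have $M=m^k$ with $k$ given in unary. Over $\mathbb Z/m$, we have $M=1$ and coefficients are compared modulo $m$.

Each coefficient on the left is a sum of polynomially many outputs of the circuit, so the statement to be proved is short.

**Proposition 4.7.** *Local derivations $F\leadsto_A0$ and implicit Nullstellensatz refutations over $A$ yield each other.*

*Proof.* Certificates in this proof are over $\mathbb Z$ if $A=\mathbb Z[1/m]$, and over $\mathbb Z/m$ otherwise. In both cases terms are just signs. By Lemma 4.4(a), Proposition 3.5 and expansion in base $m$, local derivations $F\leadsto_A0$ and certificates for $\underline M\times F=0$ yield each other.

*From Nullstellensatz to a certificate.* Let $T_x$ be empty if $F(x)=0$. Otherwise let it consist of the tuples $(f,\mu,r,\nu)$ such that:

- $\mu$ is a monomial with coefficient $\gamma$ in $g_f$, and $0\le r<|\gamma|$;
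- $\nu$ is a monomial of $f$;
- $\mu\nu$ evaluates to $1$ at $x$.

The sign of a tuple is the product of the signs of $\gamma$ and of the coefficient of $\nu$.

Since $f$ vanishes at $x$, each triple $(f,\mu,r)$ has either no $\nu$ or exactly two, of opposite signs. So $T$ is in certified bijection with a null family.

Now group the tuples by the product $\mu\nu$. Each group is a union of polynomially many intervals of values of $r$. We can therefore rank its positive and its negative members by prefix sums, and pair members of equal rank. By the given EF proof, the signed excess is $M$ when $\mu\nu=1$ and zero otherwise. Over $\mathbb Z/m$ this holds modulo $m$, and we cut the remaining excess into blocks of size $m$, first adding a pair $\{1,-1\}$ if necessary. Thus $T\sqcup Z\cong\underline M\times F\sqcup Z'$ with $Z,Z'$ null. The two bijections give the certificate.

*From a certificate to Nullstellensatz.* For an assignment $\beta$ to an initial segment of the variables, let $\delta_\beta$ be the product of its true literals. Telescoping gives
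$$M=\sum_{\alpha\in\{0,1\}^n}M\delta_\alpha-\sum_{i=1}^n(x_i+\bar x_i-1)\sum_{\beta\in\{0,1\}^{i-1}}M\delta_\beta.\tag{1}$$
If $F(\alpha)=0$, then $M\delta_\alpha$ is a multiple of the axiom of the first false clause.

If $F(\alpha)=1$, the certificate provides a bijection $\phi:\underline M\sqcup Z_\alpha\to Z'_\alpha$ with inverse $\psi$. We draw this bijection in the grid of exponents of two literals, much as End-of-Line is drawn in a grid in [23].

Number the domain by natural numbers. The set $\underline M$ occupies $0,\dots,M-1$, and each block $P_j\times\{h\}$ occupies its own slot of constant length after that. Number the codomain by slots in the same way, starting from $0$. Let $\varepsilon(j)$ and $\varepsilon'(i)$ be the signs of the elements numbered $j$ and $i$ on the two sides, or $0$ for unused numbers.

For $j<M$, put $\tau(j)=j+1-M$. For $j\ge M$, let $\tau(j)$ be the sum of $\varepsilon$ over the slot of $j$, up to and including $j$. Define $\tau'(i)$ from $\varepsilon'$ by the latter rule, and put $\tau(-1)=\tau'(-1)=0$. Complete slots sum to zero in $A$, so
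$$\tau(j)-\tau(j-1)=\varepsilon(j)-M[j=0],\qquad\tau'(i)-\tau'(i-1)=\varepsilon'(i).$$

Let $a,b$ be the first two literals of $\delta_\alpha$. Define $g=\sum g_{ij}a^ib^j$ and $h=\sum h_{ij}a^ib^j$ by
$$g_{ij}=\varepsilon(j)[i<\phi(j)]+\tau'(i)[j=0],\qquad h_{ij}=-\varepsilon'(i)[j<\psi(i)]-\tau(j)[i=0].$$
The coefficient of $a^ib^j$ in $(1-a)g+(1-b)h$ is then
$$M[i=j=0]+\varepsilon'(i)[j=\psi(i)]-\varepsilon(j)[i=\phi(j)].\tag{2}$$
The last two summands cancel, because $\phi$ and $\psi$ are mutually inverse and preserve signs. Hence
$$M\delta_\alpha=-(\delta_\alpha/a)\,g\cdot(a^2-a)-(\delta_\alpha/b)\,h\cdot(b^2-b).$$

Substituting into (1) gives the refutation. An axiom and a monomial of its multiplier determine $\alpha$ or $\beta$, so a short circuit computes the coefficients. The only monomials that can occur in $\sum_f g_ff$ are the $\delta_\beta$ and the $\delta_\alpha a^ib^j$. EF checks the coefficient of a given monomial by this case distinction, the calculation (2), and the proofs in the certificate. ∎

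For a total search problem $\Pi$, an $\langle\mathrm{EF},\Pi\rangle$ refutation [11] is an EF-provable reduction to $\Pi$ from the search for a false clause. Equivalently, it is a circuit computing an instance of $\Pi$ from $x$, with an EF proof that the instance has no solution if $F(x)=1$.

We use the following forms of the standard complete problems for PPAD and PPA [4, 23], where $W$ is a Boolean cube.

- *End-of-Line*: given circuits $\mathit{succ}:\{*\}\sqcup W\to W$ and $\mathit{pred}:W\to\{*\}\sqcup W$, find a point where they fail to be mutually inverse.
- *Lonely*: given a circuit $f$, find a point where it fails to be a fixed-point-free involution of $W\setminus\{0\}$.

**Corollary 4.8.** *Refutations over $\mathbb Z$ are polynomially equivalent to $\langle\mathrm{EF},\text{End-of-Line}\rangle$. Refutations over $\mathbb F_2$ are polynomially equivalent to $\langle\mathrm{EF},\text{Lonely}\rangle$.*

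*Proof.* Over $\mathbb Z$, a certificate can be written $F\sqcup H\sqcup-H\cong H'\sqcup-H'$ with $H,H'$ positive. Its negative part is $H\cong H'$, so its positive part gives $F\sqcup H\cong H$. Extending by the identity to the whole index cube gives the instance. Conversely, a reduction gives $F\sqcup F\times W\cong F\times W$, and we add $-(F\times W)$ to both sides.

Over $\mathbb F_2$, forgetting signs turns a certificate into $F\sqcup\underline2\times H\cong\underline2\times H'$. Pull back the involution that exchanges the two copies of $H'$, and pad with pairs to obtain the instance. Conversely, when $F(x)=1$ a reduction gives $W\setminus\{0\}\cong\underline2\times\{v\ne0:v<f(v)\}$. Since $W$ is twice a smaller cube, this is a certificate. ∎

## 5 Separating the calculi

### 5.1 Subtraction shortens proofs

**Theorem 5.1.** *There are short families $X_n,Y_n$, all of whose terms are $1$, that have equal values over every semiring and satisfy the following.*

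- (i) *In every fully complete calculus over a ring, $\mathrm{diag}(X_n)=\mathrm{diag}(Y_n)$ has derivations of polynomial size.*
- (ii) *If it has derivations of polynomial size in some fully complete calculus over a non-ring, then $\mathrm{PPAD}\subseteq\mathrm{FP/poly}$.*

*Proof.* The parameter $x$ codes an End-of-Line instance of length $n$. Put
$$X_x=\{v:\mathit{pred}(\mathit{succ}(v))\ne v\},\qquad B_x=\{w:\mathit{succ}(\mathit{pred}(w))\ne w\},\qquad Y=\{*\}\sqcup B.$$
The two circuits give a certified bijection between the complement $G$ of $X$ and the complement of $B$. Hence $X\sqcup G\cong\{*\}\sqcup W\cong Y\sqcup G$, and $|X_x|=|Y_x|$. Adding $-G$ to both sides gives a short certificate over $\mathbb Z$, which proves (i).

For (ii), transport the derivation to $\mathbb B$. It yields a circuit mapping $Y_x$ to $X_x$, whose value at $*$ solves the instance $x$. ∎

### 5.2 Diagrams with a box

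Let $m$ be $1$ or a prime, and let $k\ge1$. Put $n=\lceil k\log_2(m+2)\rceil$ and $W=\{0,1\}^n$. Let $V=\underline{m^k}\sqcup W$, coded as a set of $(n+1)$-bit strings.

The theory $T_m(k)$ adds to a calculus one uninterpreted generator $U(v,w)$, the *box*. Its axioms are the diagrams of the following equations, which say that $U$ is a bijection from $V$ to $W$:
$$\sum_wU(v,w)=[v\in V],\tag{B1}$$
$$\sum_v[v\in V]\,U(v,w)=1,\tag{B2}$$
$$U(v,w)\,U(v',w')=U(v,w)\,U(v',w')\,[v=v'\leftrightarrow w=w'].\tag{B3}$$

A *refutation* of the theory is a derivation of the scalar equation $1=0$. One always exists, even without (B2). Introduce a box for each $v\in V$ by (B1), apply (B3) to all pairs, and run an EF refutation of the pigeonhole principle by Lemma 6.1.

We use two degree bounds. They concern the polynomials
$$\sum_wU_{vw}-1,\qquad U_{vw}U_{vw'}\ (w\ne w'),\qquad U_{vw}U_{v'w}\ (v\ne v'),$$
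with $L$ holes $w$ and more than $L$ pigeons $v$.

- Over any field, a Nullstellensatz refutation has degree greater than $L/2$ (Razborov [26]).
- Add the polynomials $\sum_vU_{vw}-1$. Suppose $p$ is prime, there are $L+p^k$ pigeons, and $L\ge((p+2)^k-p^k)/2$. Then a refutation over $\mathbb F_p$ has degree at least $2^k-1$ (Beame and Riis [5]).

Extend $\chi$ to non-rings $S$ by letting $\chi(S)$ consist of $1$ and all primes.

**Theorem 5.2.** *Fix a fully complete calculus over $S$.*

- (i) *If $m\notin\chi(S)$, then $T_m(k)$ has a refutation of size polynomial in $k$.*
- (ii) *If $m\in\chi(S)$, then every refutation of $T_m(k)$ contains a diagram with at least $2^k-1$ boxes.*
- (iii) *For every $S$, every refutation that does not use (B2) contains a diagram with more than $2^{n-1}$ boxes.*

*Proof.* (i) Here $S$ is a ring in which $m$ is invertible. By (B1) and (B2), the box can be inserted and removed like a gate computing $w$ from $v$, or $v$ from $w$. In the first case we precede it by a circuit that forces its argument into $V$. By (B3), the equivalence $v=v'\leftrightarrow w=w'$ can be asserted for any two such gates.

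The proofs of Lemmas 6.1 and 6.2 use only that gates can be inserted and removed, and that the axioms of the EF proof can be asserted. So they apply to the bijection $V\cong W$ given by the box, and we obtain
$$1\leadsto m^{-k}\cdot\underline{m^k}\leadsto m^{-k}\cdot(V\sqcup-W)\leadsto m^{-k}\cdot(W\sqcup-W)\leadsto0.$$
The translation of Section 6.1 turns this into a derivation, treating each box axiom as one more move.

(ii) and (iii). Suppose every diagram of the refutation has at most $\Delta$ boxes. Interpret the box, through the decoding $\pi$, by indeterminates $U_{vw}$ for $v\in V$, and by zero for $v\notin V$. Each closed diagram then denotes a polynomial of degree at most $\Delta$.

Suppose $S$ is a ring. The axioms of the calculus preserve this polynomial. A box axiom changes it by a sum of multiples of the pigeonhole polynomials, each of degree at most $\Delta$. Summing over all steps gives a Nullstellensatz refutation of degree at most $\Delta$. For (iii), map $S$ to any field and apply Razborov's bound. For (ii), map $S$ to a field of characteristic $m$, take an $\mathbb F_m$-linear projection fixing $1$, and apply the bound of Beame and Riis.

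Suppose $S$ is not a ring. Map it to $\mathbb B$, and assume $\Delta<2^n$. Call a closed diagram *possible* if it evaluates to $1$ when $U$ is some partial matching between $V$ and $W$. We show that every step preserves this property.

This is clear for the axioms of the calculus, and for (B3), which holds for partial matchings. Using (B1) or (B2) from left to right can only increase the value. For the other direction, take one path witnessing possibility. It uses at most $\Delta$ edges of the matching, and one value of $v$ or $w$ at the rewritten place. Keep only those edges, and extend the matching to cover that value. This can be done because $\Delta<2^n$.

Since $1$ is possible and $0$ is not, we have a contradiction. So $\Delta\ge2^n$, which gives both bounds. ∎

This shows that the classification is sharp. If $\chi(S)\subseteq\chi(S')$, then by Section 4 calculi over $S$ simulate the CNF refutations of calculi over $S'$. Otherwise, some $T_m$ is easy over $S'$ and exponentially hard over $S$. For instance, the Clifford+T ZX-calculus refutes $T_2$ in polynomial size but needs exponential size for $T_3$. For a calculus over $\mathbb Z[\frac13]$ the situation is reversed.

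## 6 From derivations to certificates and back

It remains to prove Lemma 3.4 and Proposition 3.5. The argument has four steps.

- We pass between diagrams and networks. Completeness is used only for finitely many fixed equations.
- We read a certificate off a local derivation, one move at a time.
- We run EF proofs inside a network, and use them to change the variables of summation.
- We add and remove null families, which completes the converse.

### 6.1 Diagrams and networks

*Proof of Lemma 3.4.* (a) Suppose an axiom replaces $L$ by $L'$. Using $\hat e=\hat e\hat e$, split the wires on the boundary of $L$ so that $N(L)$ appears as a subexpression. Replace it by $N(L')$ and merge the wires again. This takes a constant number of moves.

(b) and (c). Consider *bit diagrams*, built from the factors in use and the four Frobenius generators on $\{0,1\}$: copying, deleting and their converses. A bit diagram has a network, with one variable for each connected component of wires and Frobenius generators.

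Two bit diagrams with the same network are connected by a short derivation from finitely many true equations (cf. [7]). Indeed, bend the outputs of each factor into inputs and slide all factors to the right. The rest consists of Frobenius generators. Absorbing these one at a time into spiders, at polynomial cost each, gives one spider for each variable.

For any local move, there is a bit diagram of the given network in which the replaced subexpression is a subdiagram. Thus a local derivation yields a derivation between bit diagrams from finitely many true equations.

We transfer this derivation to the calculus. Replace $\iota,\pi$ by $\iota e^{\otimes\kappa}$ and $e^{\otimes\kappa}\pi$, so that $\iota\pi=I_2$. For each bit generator $\gamma:a\to b$, and for the identity wire, fix a diagram $\mathrm{diag}(\gamma)$ denoting $\pi^{\otimes a}\gamma\,\iota^{\otimes b}$. For a bit diagram $u$, form $\mathrm{diag}(u)$ by substituting these for all generators and all wires.

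If $u=u'$ is true, so is $\mathrm{diag}(u)=\mathrm{diag}(u')$. By completeness, each of our finitely many equations has a fixed derivation, as does the idempotence of $\mathrm{diag}(\mathrm{id})$. So each step between bit diagrams costs a constant number of steps in the calculus. Put $\mathrm{diag}(N)=\mathrm{diag}(u)$, where $u$ is a bit diagram with network $N$ whose inputs are the free variables. This proves one direction of (c).

For the other direction, apply (a). In every network, feed each free variable to its input block through a factor $\iota$. In the first and last networks, replace the subnetwork of each $\mathrm{diag}(\gamma)$ by the factors $\pi,\gamma,\iota$. Each wire then carries $\iota\pi=I_2$. Eliminating these equalities, and those of the Frobenius generators, leaves $N$ and $N'$.

For (b), let $\eta$ be the matrix of the coding $Q\to\{0,1\}^l$. Fix diagrams $\mathit{enc}$ and $\mathit{dec}$ denoting $e\,\eta\,\iota^{\otimes l}$ and $\pi^{\otimes l}\eta^Te$. The following finitely many equations are true, and so have fixed derivations:
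$$g=\mathit{enc}^{\otimes a};\mathrm{diag}(\hat g);\mathit{dec}^{\otimes b},\qquad\mathrm{id}=\mathit{enc};\mathrm{diag}(\hat e);\mathit{dec},\qquad\mathit{dec};\mathit{enc}=\mathrm{diag}(\hat e).$$
Apply them to every generator and wire of $c$, and merge or duplicate idempotents as needed. This rewrites $c$ to $\mathrm{diag}(\hat c)$ with encoders on its inputs and decoders on its outputs, where $\hat c$ is a bit diagram with network $N(c)$. Do the same for $d$. The local derivation connects $\hat c$ to $\hat d$, and hence $\mathrm{diag}(\hat c)$ to $\mathrm{diag}(\hat d)$. ∎

### 6.2 Extracting a certificate

*Proof of Proposition 3.5(a).* Consider one move from $N$ to $N'$, replacing $L$ by $L'$. Let $w$ be the free variables of $L$ and $L'$. A path of $N$ is a pair $(\rho,\lambda)$. Here $\rho$ records the values and choices outside $L$, and together with $x$ it determines $w$. The component $\lambda$ belongs to the multiset $L_w$ of paths of $L$ at $w$. Paths of $N'$ are described in the same way.

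For each of the finitely many moves and values of $w$, we fix a table.

- Over $\mathbb B$, if $L_w$ is nonempty then so is $L'_w$. Fix a map $L_w\to L'_w$.
- Over $\mathbb N$, the two multisets have the same size. Fix a bijection.
- Over a ring, their formal sums differ by an element of $(q_1,\dots,q_s)$. Adding multisets $P_j\times H_{j,w}$ to $L'_w$ makes the formal sums equal. Adding pairs of opposite terms to both sides then makes the multisets equal. Fix a term-preserving bijection between the enlarged multisets.

In the last case, the pairs $(\rho,\lambda)$ with $\lambda$ an added element form null families $Z,Z'$. The term of such a pair is the product of the terms of $\rho$ and $\lambda$.

Now keep $\rho$ fixed and apply the table to $\lambda$. This gives a map, a bijection, or a bijection $\mathrm{paths}(N)\sqcup Z\cong\mathrm{paths}(N')\sqcup Z'$, respectively. EF verifies it by a case analysis on the constantly many bits $w,\lambda$, using associativity and commutativity of the product of terms.

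For a derivation $N_0,\dots,N_t$, compose these maps. Over a ring, start with all the null families present:
$$\mathrm{paths}(N_0)\sqcup Z_1\sqcup\dots\sqcup Z_t\cong\mathrm{paths}(N_1)\sqcup Z'_1\sqcup Z_2\sqcup\dots\sqcup Z_t\cong\dots\cong\mathrm{paths}(N_t)\sqcup Z'_1\sqcup\dots\sqcup Z'_t.$$
There are $t$ bijections of polynomial size, so the composite is short. ∎

### 6.3 Extended Frege inside a network

The following are local moves.

- **(M1)** Insert or remove a gate, by $\sum_v[v=g(z)]=1$.
- **(M2)** In the presence of $[v=v']$, replace an occurrence of $v$ by $v'$.
- **(M3)** In the presence of the relevant gates, apply one of
$$[v][v']=[v\wedge v'],\qquad(-1)^v(-1)^{v'}=(-1)^{v\oplus v'},\qquad t_i^{\,v}t_i^{\,v'}=t_i^{\,v\vee v'}t_i^{\,v\wedge v'}.$$

*Proof of Proposition 3.5(c).* In a product of networks of families, insert the gates that compute the membership bit and the term of the product. Move the factors onto their outputs by (M3), whose last equation handles each comparator of the sorting network. This proves the second claim.

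For the first, replace each factor of $N$ by the network of its constant-size family of terms, and merge in the same way. ∎

**Lemma 6.1.** *Suppose a network contains the gates of a circuit with outputs $h$ and $a$, and the factor $[h]$. An EF proof of $h\to a$ yields a local derivation that adds the factor $[a]$ and changes nothing else.*

*Proof.* By (M1), insert a gate for each extension variable and each distinct subformula of the proof. Set any other new variables of the proof to $0$.

Now add a factor $[\theta]$ for each line $\theta$, in order. Each line is an extension axiom or follows by one of finitely many Frege rules. Its truth is therefore forced by constantly many gate constraints and earlier line factors, and adding $[\theta]$ is a local move.

From $[h]$ and the last line, add $[a]$. Then remove the line factors in reverse order, and finally the inserted gates. ∎

**Lemma 6.2.** *A certified bijection $X\cong Y$ yields $X\leadsto Y$.*

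*Proof.* Let the maps be $f$ and $g$. Pad the terms of both families with zeros to a common length. Let $K$ be the network that sums over both indices $y,y'$ and contains:

- the gates of $X$ and $f$ on $(x,y)$, and of $Y$ and $g$ on $(x,y')$;
- the factors $[y\in X_x]$ and $[y'\in Y_x]$;
- the bitwise equalities $y'=f(x,y)$ and $y=g(x,y')$;
- the bitwise equalities between the two terms;
- the weights of $X$.

Start from $X$. By (M1), insert $f$, then $y'$ as a copy of its output, then $Y$ and $g$. The missing factors follow in EF from $y\in X_x$, so Lemma 6.1 adds them. Thus $X\leadsto K$.

Symmetrically $Y\leadsto K'$, where $K'$ differs from $K$ only in carrying the weights of $Y$. Finally, (M2) gives $K\leadsto K'$. ∎

### 6.4 Realising a certificate

**Lemma 6.3.** *Fix multisets of terms $P,P'$ with the same sum in $S$. For all families $X,H$ there is a short local derivation $X\sqcup P\times H\leadsto X\sqcup P'\times H$.*

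*Proof.* Let $P^\sigma$ be the constant-size family with one parameter $\sigma$ that equals $P$ if $\sigma=1$ and $\{1\}$ if $\sigma=0$. For $y\in X\sqcup H$, let $\sigma(y)$ be $1$ exactly on the second summand. Then
$$X\sqcup P\times H\cong\{(y,u):y\in X\sqcup H,\ u\in P^{\sigma(y)}\}.$$
Apply Lemma 6.2, and then (M3) backwards. We reach the network of $X\sqcup H$ with the network of $P^\sigma$ inserted under the sum. Since $P^\sigma$ and $P'^\sigma$ have the same value for both values of $\sigma$, exchanging them is a local move. Now retrace the steps with $P'$ in place of $P$. ∎

*Proof of Proposition 3.5(b).* Over $\mathbb N$, this is Lemma 6.2.

Over a ring, Lemma 6.3 with $P=P_j$ and $P'$ empty adds or removes one summand of a null family. Together with Lemma 6.2, this gives
$$X\leadsto X\sqcup Z\leadsto Y\sqcup Z'\leadsto Y.$$

Over $\mathbb B$, Lemma 6.3 with $P=\underline1$ and $P'=\underline2$ doubles or halves a summand. Let $f:X\to Y$ be the certified map, and let $X$ have $b$ index bits. Split $Y\times\{0,1\}^b$ as $G\sqcup G'$, where $G=\{(f(x,y),y):y\in X_x\}\cong X$. Then
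$$X\sqcup Y\leadsto X\sqcup Y\times\{0,1\}^b\cong\underline2\times G\sqcup G'\leadsto G\sqcup G'\cong Y\times\{0,1\}^b\leadsto Y.$$
The first and last derivations consist of $b$ doublings and $b$ halvings. The other certified map gives $X\sqcup Y\leadsto X$ in the same way. Hence $X\leadsto Y$. ∎

*Proof of Theorem 3.3.* A derivation of $c=d$ yields a certificate by Lemma 3.4(a) and Proposition 3.5(a). Conversely, by Proposition 3.5(b) and (c), a certificate yields
$$N(c)\leadsto\mathrm{paths}(c)\leadsto\mathrm{paths}(d)\leadsto N(d),$$
and Lemma 3.4(b) turns this into a derivation. ∎

## 6.5 Scope

The proof uses finiteness of the calculus in two places: the tables of Section 6.2 and the fixed derivations of Section 6.1. Calculi with infinitely many generators, such as the ZX-calculus with arbitrary angles, are therefore not covered.

## 7 Conclusion

For the programme of [15], the results give both a guarantee and a limit. SATA can express any EF refutation with polynomial overhead, which goes well beyond resolution. No other finite, fully complete calculus without subtraction does better on CNF formulas. Any further gain must come from cancellation, and Theorem 4.1 identifies the proof system that cancellation provides.

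We have not proved an unconditional superpolynomial lower bound for diagrams without boxes. For refutations, such a bound in any of our calculi would give one for EF. It also remains open whether the ZX-calculus is strictly stronger than EF on CNF formulas, since our separations use general equations or a box.

Two further directions suggest themselves. The first is to extend the characterisation to continuous parameters. The second is to characterise derivations that must stay within unitary circuits, where the non-unitary intermediate diagrams of Section 6 are unavailable.

## References

1. M. Amy. Towards large-scale functional verification of universal quantum circuits. QPL 2018.
2. M. Amy, M. Crawford, A. Glaudell, M. Macasieb, S. Mendelson, N. Ross. Catalytic embeddings of quantum circuits. arXiv:2305.07720.
3. M. Backens, A. Kissinger, H. Miller-Bakewell, J. van de Wetering, S. Wolffs. Completeness of the ZH-calculus. *Compositionality* 5, 2023.
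4. P. Beame, S. Cook, J. Edmonds, R. Impagliazzo, T. Pitassi. The relative complexity of NP search problems. *J. Comput. Syst. Sci.* 57, 1998.
5. P. Beame, S. Riis. More on the relative strength of counting principles. In *Proof Complexity and Feasible Arithmetics*, DIMACS Series 39, AMS, 1998.
6. O. Beyersdorff, I. Bonacina, L. Chew, J. Pich. Frege systems for quantified Boolean logic. *J. ACM* 67, 2020.
7. F. Bonchi, F. Gadducci, A. Kissinger, P. Sobociński, F. Zanasi. String diagram rewrite theory I: rewriting with Frobenius structure. *J. ACM* 69, 2022.
8. J. Borger, D. Grinberg. Boolean Witt vectors and an integral Edrei–Thoma theorem. *Selecta Math.* 22, 2016.
9. C. Comfort. The ZX&-calculus: a complete graphical calculus for classical circuits using spiders. QPL 2020.
10. S. Cook, R. Reckhow. The relative efficiency of propositional proof systems. *J. Symb. Log.* 44, 1979.
11. N. Fleming, S. Grosser, T. Pitassi, R. Robere. Provable reductions in TFNP. arXiv:2606.27931.
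12. A. Garsia, S. Milne. A Rogers–Ramanujan bijection. *J. Combin. Theory A* 31, 1981.
13. M. Göös, A. Hollender, S. Jain, G. Maystre, W. Pires, R. Robere, R. Tao. Separations in proof complexity and TFNP. FOCS 2022.
14. M. Göös, P. Kamath, R. Robere, D. Sokolov. Adventures in monotone complexity and TFNP. ITCS 2019.
15. T. Gu, R. Piedeleu, F. Zanasi. A complete diagrammatic calculus for Boolean satisfiability. MFPS 2022. arXiv:2211.12629.
16. A. Hadzihasanovic. A diagrammatic axiomatisation for qubit entanglement. LICS 2015.
17. C. Ikenmeyer, I. Pak. What is in #P and what is not? FOCS 2022.
18. A. Jain, Z. Jin. Indistinguishability obfuscation via mathematical proofs of equivalence. FOCS 2022.
19. E. Jeandel, S. Perdrix, R. Vilmart. A complete axiomatisation of the ZX-calculus for Clifford+T quantum mechanics. LICS 2018.
20. J. Krajíček. Implicit proofs. *J. Symb. Log.* 69, 2004.
21. J. Krajíček. *Proof Complexity*. Cambridge University Press, 2019.
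22. J. Krajíček. Extended Frege proofs, circuits and rewriting. arXiv:2606.13367.
23. C. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. *J. Comput. Syst. Sci.* 48, 1994.
24. T. Pitassi, A. Urquhart. The complexity of the Hajós calculus. *SIAM J. Discrete Math.* 8, 1995.
25. P. Pudlák, N. Thapen. Quantified propositional calculi and narrow implicit proofs. arXiv:2606.10535.
26. A. Razborov. Lower bounds for the polynomial calculus. *Comput. Complexity* 7, 1998.
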